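\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{An auctioneer's approach to maximin decompositions\\ in one-sided matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When school seats or houses are allocated at random, the assignment
probabilities must be turned into a lottery over matchings. Demeulemeester,
Goossens, Hermans and Leus proved that one can compute in polynomial time such a
lottery in which the size of every matching is the expected size, rounded up or
down. We give a short proof of their theorem from first principles. After
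padding the probability matrix, we repeatedly let the agents bid for the
cheapest seat that they can receive, and subtract the outcome. One averaging
inequality shows both that the required matching exists and that the bidding
finds it quickly. The proof uses no cycles, no augmenting paths and no theorem
on matchings, flows or polyhedra.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider the allocation of indivisible \emph{objects}, such as places in
schools, to \emph{agents} who each need at most one of them. To treat the agents
fairly, many mechanisms only specify the probability with which each agent
receives each object. This \emph{probabilistic assignment} must then be
decomposed into a lottery over \emph{matchings}. The Birkhoff--von Neumann
theorem \citep{birkhoff,vonneumann} provides such a lottery, but some of its
outcomes may serve far fewer agents than expected. \citet[Theorem~1]{dghl}
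showed that this risk is avoidable: a lottery whose outcomes all have the
expected size, up to rounding, can be listed in polynomial time. Our purpose is
to simplify the proof of this result.

We know of two routes to it. The first rounds along cycles. \citet{dghl} adapt
the method of \citet{budish}: an inner loop obtains one matching by shifting
probability around cycles of an auxiliary graph, and an outer loop moves away
from that matching until a further constraint becomes tight. Cycle rounding also
underlies the matrix rounding of \citet{doerr} and the flow rounding of
\citet{kang}, which draw one outcome at random. In polyhedral form, this route
combines the integrality of flow polytopes with an algorithmic version of
Carath\'eodory's theorem \citep{gls}.

The second route pads the matrix and appeals to the Birkhoff--von Neumann
theorem. For unit capacities, the existence statement with an integer expected
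size goes back to \citet{md}, and \citet{cao} study the smallest doubly
stochastic completion in general. This route is short only because it quotes the
hard step. Written out, it requires Hall's theorem or a cycle argument to show
that a suitable matching exists, together with an algorithm that finds one.

Our contribution is to replace that step with a one-sentence bidding rule and a
single inequality, displayed as~\eqref{eq:key} below. The rule raises integer
counters. It searches no graph and never alters a probability. We also handle
the size of the matching in the same way as the capacities, by counting the
agents who take the outside option. Compared with the proof of \citet{dghl}, the
constraint structure, the auxiliary graph, the separate treatment of a
fractional expected size and the product formula for the weights all disappear.

The ingredients are classical. Adding dummies to make line sums integer is
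standard \citep[see, e.g.,][]{doerr}, and the subtraction step is Birkhoff's.
The bidding rule is the unweighted case of the auctions of \citet{dgs} and
\citet{bertsekas}; see \citet{alt} and \citet{konrad} for recent treatments.
Such auctions are commonly analyzed by summing price inequalities along an
optimal \emph{integral} matching. We sum them with the given \emph{probabilities}
as weights, so that no matching needs to be known to exist. We are not aware of
an earlier proof of the decomposition theorem along these lines.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:maximin} states
the theorem. Section~\ref{sec:proof} contains the entire proof, and
Section~\ref{sec:conclusion} closes the paper. Appendix~\ref{app:fast}, which the
proof does not use, describes a faster implementation.

\section{Preliminaries}
\label{sec:prelim}

Let $N$ and $O$ be non-empty finite sets of agents and objects, and let
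$q_j\in\mathbb{N}$ be the capacity of object~$j$. A \emph{probabilistic
assignment} is a non-negative matrix $X=[x_{ij}]$, indexed by $N\times O$, with
\[
\sum_{j\in O}x_{ij}\le 1\quad(i\in N),
\qquad
\sum_{i\in N}x_{ij}\le q_j\quad(j\in O).
\]
It is a \emph{matching} if all its entries are $0$ or $1$. We write
$\mu(X)=\sum_{i,j}x_{ij}$ for the expected number of assigned agents, and
$\varnothing$ for the outside option of remaining unassigned.

\begin{definition}
A \emph{decomposition} of $X$ is a list of matchings $M^1,\dots,M^T$ and positive
weights $\lambda^1,\dots,\lambda^T$ such that $\sum_t\lambda^t=1$ and
$X=\sum_t\lambda^tM^t$.
\end{definition}

\section{Maximin decomposition}
\label{sec:maximin}

Problem MD$(X)$ of \citet{dghl} asks for a decomposition of $X$ that maximizes
$\min_t\mu(M^t)$. Because $\mu(X)$ is a weighted average of the integers
$\mu(M^t)$, this minimum is at most $\lfloor\mu(X)\rfloor$. Not every
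decomposition reaches the bound.

\begin{example}
\label{ex:intro}
Take agents $1,2$ and objects $a,b$ of capacity one, and let
\[
X=\begin{pmatrix}3/4&0\\0&1/2\end{pmatrix}
=\frac12\begin{pmatrix}1&0\\0&1\end{pmatrix}
+\frac14\begin{pmatrix}1&0\\0&0\end{pmatrix}
+\frac14\begin{pmatrix}0&0\\0&0\end{pmatrix}.
\]
Although $\mu(X)=5/4$, this lottery sometimes assigns nobody.
\end{example}

The theorem that we reprove shows that a better choice is always available.

\begin{theorem}[\citealp{dghl}]
\label{thm:main}
There is a polynomial-time algorithm that, given any probabilistic
assignment~$X$, returns a decomposition of $X$ with
$\mu(M^t)\in\{\lfloor\mu(X)\rfloor,\lceil\mu(X)\rceil\}$ for all~$t$.
\end{theorem}

\section{Obtaining a maximin decomposition: a short proof}
\label{sec:proof}

In Section~\ref{subsec:auction} we find one outcome of the lottery for a matrix
with integer column sums. In Section~\ref{subsec:decomp} we bring $X$ into this
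form and collect the outcomes.

\subsection{Finding one outcome}
\label{subsec:auction}

\begin{definition}
A non-negative matrix $Y=[y_{ij}]$, whose rows we call agents and whose columns
we call \emph{options}, is \emph{balanced} if every row sums to one and every
column sum $c_j$ is an integer. A \emph{seating} for $Y$ is a binary matrix with
the same row and column sums as $Y$ that is zero wherever $Y$ is zero.
\end{definition}

Let $Y$ be balanced with $\nu$ rows. Give option $j$ exactly $c_j$ \emph{seats},
so that there are $\nu$ seats in total. The seats of option $j$ are \emph{open}
to agent $i$ if $y_{ij}>0$. As $y_{ij}>0$ implies $c_j\ge1$, every agent has an
open seat. The \emph{auction} starts with all agents standing and all seats at
price zero, and repeats the following \emph{bid} until nobody stands.
\begin{quote}
A standing agent takes a cheapest seat open to her and raises its price by one,
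and its previous occupant, if any, stands up.
\end{quote}

\begin{proposition}
\label{prop:auction}
The auction ends with a seating for $Y$ after at most $\nu^2$ bids.
\end{proposition}

\begin{proof}
Consider the moment just before any bid. Let $b_i$ be the lowest price of a seat
open to agent~$i$, and let $p_j$ be the average price of the seats of option~$j$,
with $p_j=0$ if there are none. Then $b_i\le p_j$ whenever $y_{ij}>0$.

An empty seat has never been taken, so it costs zero. The seat of a seated
agent~$i$ costs at most $b_i+1$: it was a cheapest one for her before she raised
its price by one, its price has not changed since, and no price ever falls.
Because $\sum_jc_jp_j$ is the total price of all seats, we obtain
\begin{equation}
\label{eq:key}
\sum_{i}b_i\;\le\;\sum_i\sum_j y_{ij}\,p_j\;=\;\sum_j c_j\,p_j
\;\le\;\sum_{i\text{ seated}}(b_i+1).
\end{equation}
Cancelling the $b_i$ of the seated agents leaves
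$\sum_{i\text{ standing}}b_i\le\nu-1$. Hence the bidder takes a seat of price at
most $\nu-1$, and so each of the $\nu$ seats receives at most $\nu$ bids. When
the auction ends, the $\nu$ agents fill the $\nu$ seats, each in a seat open to
her. This is a seating.
\end{proof}

\subsection{Solving MD$(X)$}
\label{subsec:decomp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Padding.} Append to $X$ a column $\varnothing$ with entries
$x_{i\varnothing}=1-\sum_{j\in O}x_{ij}$. Let $\ell_j$ be the sum of column
$j\in O\cup\{\varnothing\}$, so that $\ell_\varnothing=|N|-\mu(X)$. Next, append
a zero column~$*$. Finally, for each $j\in O\cup\{\varnothing\}$, add a dummy
agent $d_j$ who has probability $\lceil\ell_j\rceil-\ell_j$ in column~$j$ and her
remaining probability in column~$*$. The resulting matrix $Y$ has
$\nu=|N|+|O|+1$ rows and is balanced. Indeed, each row sums to one, each column
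$j\ne*$ sums to $\lceil\ell_j\rceil$, and column $*$ has an integer sum because
all entries add up to~$\nu$.

In any seating for $Y$, an option $j\neq *$ holds $\lceil\ell_j\rceil$ agents.
The only dummy who can be among them is $d_j$, and only if $\ell_j$ is
fractional. Thus $j$ holds $\lfloor\ell_j\rfloor$ or $\lceil\ell_j\rceil$ agents
of~$N$. For $j\in O$ this is at most $q_j$, so the $N\times O$ block of the
seating is a matching~$M$. No agent of $N$ sits at $*$, so for $j=\varnothing$
this number is $|N|-\mu(M)$. It follows that
$\mu(M)\in\{\lfloor\mu(X)\rfloor,\lceil\mu(X)\rceil\}$. It therefore suffices to
write $Y$ as a convex combination of seatings for~$Y$.

\emph{Subtracting.} Start with $R=Y$ and $w=1$. While $w>0$, run the auction to
obtain a seating $Z$ for $R/w$, let $\lambda=\min\{r_{ij}:z_{ij}=1\}$, record
$(Z,\lambda)$, and set
\[
R\leftarrow R-\lambda Z,\qquad w\leftarrow w-\lambda .
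\]
By induction, $0\le R\le Y$ and the row and column sums of $R$ are $w$ times
those of~$Y$. Hence $R/w$ is balanced as long as $w>0$, and each $Z$ is also a
seating for~$Y$. Every round has $\lambda>0$ and turns a positive entry of $R$
into zero. The number of rounds is thus at most the number $K\le(|N|+2)(|O|+1)$
of positive entries of~$Y$. At the end $w=0$ and therefore $R=0$, so the recorded
pairs satisfy $\sum\lambda=1$ and $\sum\lambda Z=Y$.

\emph{Running time.} There are at most $K$ auctions, each with at most $\nu^2$
bids, and a bid inspects at most $\nu$ seats. This gives
$\mathcal{O}(K\nu^3)$ operations. An auction only needs to know which entries of
$R$ are positive, so the division by $w$ is never carried out. For rational $X$
with common denominator $D$, the numbers $r_{ij}$, $w$ and $\lambda$ remain
multiples of $1/D$ in $[0,1]$. The bit complexity is therefore polynomial too.
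\end{proof}

\begin{example}
For the assignment of Example~\ref{ex:intro}, padding gives
\[
Y=\begin{array}{c|cccc}
 & a & b & \varnothing & *\\ \hline
1 & 3/4 & 0 & 1/4 & 0\\
2 & 0 & 1/2 & 1/2 & 0\\
d_a & 1/4 & 0 & 0 & 3/4\\
d_b & 0 & 1/2 & 0 & 1/2\\
d_\varnothing & 0 & 0 & 1/4 & 3/4
\end{array}
\]
with two seats at $*$ and one at each other option. Let the topmost standing
agent bid, and break ties to the left. The first auction seats the five agents at
$(a,b,*,*,\varnothing)$, with weight $1/4$. In the second, $\varnothing$ is no
longer open to $d_\varnothing$. She displaces $d_a$, who displaces agent~$1$, who
moves to~$\varnothing$. This yields $(\varnothing,b,a,*,*)$ with weight $1/4$.
What remains is $(a,\varnothing,*,b,*)$ with weight $1/2$. The three matchings
assign two agents, one agent and one agent, respectively.
\end{example}

The consequences drawn by \citet{dghl} follow at once. Suppose that the agents
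have preferences over the objects, and call $X$ \emph{robust ex-post efficient}
if all matchings in all of its decompositions are Pareto-efficient.

\begin{corollary}
MD$(X)$ has optimal value $\lfloor\mu(X)\rfloor$ and is solvable in polynomial
time. For robust ex-post efficient $X$, this remains true when the matchings are
required to be Pareto-efficient.
\end{corollary}

\begin{proof}
The decomposition of Theorem~\ref{thm:main} attains the upper bound of
Section~\ref{sec:maximin}. If $X$ is robust ex-post efficient, its matchings are
Pareto-efficient by definition.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that a maximin decomposition can be obtained by padding, bidding
and subtracting, and that inequality~\eqref{eq:key} carries the whole difficulty.
The proof also yields two further properties. In every outcome, each object
receives its expected number of agents, rounded up or down. Moreover, if all
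probabilities are multiples of $1/D$, then so are all weights, and the lottery
can be held by drawing one of $D$ equally likely tickets.

\appendix
\section{A faster implementation}
\label{app:fast}

Theorem~\ref{thm:main} only asserts polynomial time, but \citet{dghl} obtain the
explicit bound $\mathcal{O}(|N|^2|O|^2\min\{|N|,|O|\})$ in their proof. Our bound
$\mathcal{O}(K\nu^3)$ agrees with theirs when $|N|$ and $|O|$ are of the same
order, and is larger otherwise. If speed matters, the following standard device
\citep{gs} improves on both.

After a subtraction, keep the seating and let only those agents stand up whose
entry of $R$ has just become zero. If $w>0$, reseat them one at a time, as
follows. By Proposition~\ref{prop:auction}, some seating for $R/w$ exists. Fix
one, with a specific seat for each agent. From a standing agent, go to her seat
in that seating, then to the current occupant of that seat, then to the
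occupant's seat in that seating, and so on. No seat repeats, because both
allocations are injective and the first agent is standing. The chain therefore
ends at an empty seat.

Hence some chain of moves to open seats leads from the standing agent to an empty
seat. Breadth-first search over the positive entries of $R$ finds one in time
$\mathcal{O}(K)$, and carrying out its moves seats one more agent. The first
seating is built in the same way. There is one search per agent at the start and
at most one for each entry that becomes zero, which makes at most $\nu+K\le2K$
searches. The total time, including writing out the matchings, is thus
$\mathcal{O}(|N|^2|O|^2)$.

\end{document}
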